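\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\rI}{\mathrm{I}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A short proof of the spectral asymptotics for a waveguide
with distant perturbations}
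\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small Two abstract localized perturbations of the Dirichlet Laplacian
in an infinite tube are moved apart. Borisov described the discrete
eigenvalues and the eigenfunctions of this operator by means of a finite
matrix. We give a short proof of his theorem under the original
hypotheses. It also improves the remainder: for a limiting eigenvalue of
multiplicity $p$, the relative error is the $p$-th power of the original
one.}
\end{quote}

\section*{Introduction}

The eigenvalues of a Schr\"odinger operator with distant wells are a
classical subject, see \cite{H}, \cite{KS}, and \cite{HS} for the
semiclassical counterpart. For waveguides, a symmetric problem with two
Neumann windows was solved in \cite{BE}. Borisov \cite{B1} then treated
two abstract perturbations in a tube, with no symmetry. His main result,
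\cite[Theorem 1.4]{B1}, says that the shifts of the eigenvalues emerging
from a limiting eigenvalue $\la_*$ agree with the eigenvalues of a matrix
$\rA(\la_*,l)$ up to an exponentially small \emph{relative} error.
Analogous problems in the whole space were studied in \cite{B2}, \cite{G},
and resonances in cylinders in \cite{BG}. In \cite{B1}, \cite{B2},
\cite{BG} the remainders involve a root whose degree is the limiting
multiplicity.

Here we reprove Borisov's theorem, together with the convergence results
on which it rests, and remove this root. No result of \cite{B1} is used.
The argument differs from the original one in three places.

First, an explicit formula splits an eigenfunction into one component for
each perturbation. This replaces the matching of modes in
\cite[Sec.~4]{B1}, and the case $\la=\la_*$ needs no separate treatment.
Second, the eigenvalues are counted by comparing two dimensions. This
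replaces the study of the zeros of a determinant and of the poles of an
inverse matrix in \cite[Sec.~5]{B1}. Third, the relative estimate is read
off from Gershgorin discs. This replaces the clustering of roots and the
Rouch\'e argument in \cite[Sec.~6]{B1}.

The tools themselves are known. The components are Faddeev's \cite{F};
see \cite[Appendix A]{PY} for an operator formulation. The passage to a
matrix is the Feshbach--Schur reduction, see \cite{DSS}. Counting with
almost orthogonal quasimodes is usual in multiple well problems \cite{HS},
and Gershgorin discs are a familiar source of relative bounds in numerical
linear algebra \cite{BD}. From \cite{B1} we take the two-component ansatz,
the matrix $\rA$, and the idea of writing $\rA$ in the basis of the
coefficient vectors of the eigenfunctions (Lemma~6.2 there). Statements of
\cite{B1} are numbered as in the arXiv version.

The results are stated in the first section. Sections 2--6 contain the
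whole proof of the main theorem: we locate the essential spectrum, derive
the decay estimates, reduce the equation, count the eigenvalues and find
their asymptotics. The last two sections are complements. The seventh
gives the leading terms, and the eighth gives two examples showing that
two details in the statements of \cite{B1} have to be adjusted.

\section{The problem and the results}

Let $n\geqslant2$, let $\omega\subset\mathbb{R}^{n-1}$ be a bounded domain
with smooth boundary, and let $\Pi:=\mathbb{R}\times\omega$, with points
$x=(x_1,x')$. We write $\cD$ for the space of functions in $W_2^2(\Pi)$
vanishing on $\partial\Pi$, and $\cH_0$ for $-\Delta$ with domain $\cD$.
The Dirichlet eigenvalues of $\omega$ are $\nu_1<\nu_2\leqslant\ldots$,
and $\phi_j$ are real orthonormal eigenfunctions. Unlabelled norms and
inner products are those of $L_2$ or of $\mathbb{C}^p$.

Put $\Omega_\pm:=(-a_\pm,a_\pm)\times\omega$, where $a_\pm>0$. Functions
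in $L_2(\Omega_\pm)$ are extended by zero. The perturbations $\cL_\pm$ are
bounded operators into $L_2(\Omega_\pm)$, defined on the functions in
$W_2^2(\Omega_\pm)$ that vanish on $\partial\Pi$. They are symmetric in
$L_2(\Omega_\pm)$ and satisfy
\begin{equation}\label{form}
(\cL_\pm u,u)\geqslant-c_0\|\nabla u\|_{L_2(\Omega_\pm)}^2
-c_1\|u\|_{L_2(\Omega_\pm)}^2,\qquad c_0<1.
\end{equation}
We may take $c_0,c_1\geqslant0$. With the shift
$(\cS(t)u)(x):=u(x_1+t,x')$ we set
\[
\cH_\pm:=\cH_0+\cL_\pm,\qquad
\cH_l:=\cH_0+\cS(l)\cL_-\cS(-l)+\cS(-l)\cL_+\cS(l).
\]
As in \cite{B1}, these operators are assumed to be self-adjoint on $\cD$.
The parameter $l$ is always large, the constants $C$ do not depend on it,
and all asymptotics refer to $l\to+\infty$.

\begin{theorem}\label{th1}
Each of $\cH_\pm$, $\cH_l$ has essential spectrum $[\nu_1,+\infty)$ and
finitely many discrete eigenvalues.
\end{theorem}

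Let $\sigma_*$ be the union of the discrete spectra of $\cH_-$ and $\cH_+$.

\begin{theorem}\label{th2}
Any neighbourhood of $\sigma_*\cup\{\nu_1\}$ contains all the discrete
eigenvalues of $\cH_l$ once $l$ is large enough.
\end{theorem}

Fix $\la_*\in\sigma_*$. Let $\psi_j^\pm$, $j=1,\ldots,p_\pm$, be an
orthonormal basis of $\ker(\cH_\pm-\la_*)$, where $p_\pm=0$ is allowed,
and put $p:=p_-+p_+$. Fix $\delta>0$ so that the disc
$|\la-\la_*|\leqslant\delta$ contains no other point of the spectra of
$\cH_\pm$.

\begin{theorem}\label{th3}
For large $l$ the operator $\cH_l$ has exactly $p$ eigenvalues in
$[\la_*-\delta,\la_*+\delta]$, counting multiplicity. They converge to
$\la_*$.
\end{theorem}

To define the matrix $\rA$ we work with pairs $u=(u_-,u_+)$. Let
$\bH:=\cH_-\oplus\cH_+$ and $X:=L_2(\Omega_-)\oplus L_2(\Omega_+)$. Define
$\cV:\cD^2\to X$ and $\cJ:L_2(\Pi)^2\to L_2(\Pi)$ by
\[
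\cV u:=\big(\cL_-\cS(-2l)u_+,\ \cL_+\cS(2l)u_-\big),\qquad
\cJ u:=\cS(l)u_-+\cS(-l)u_+.
\]
Let $\Psi:\mathbb{C}^p\to L_2(\Pi)^2$ be the isometry onto
$\ker(\bH-\la_*)$ given by
\[
\Psi k:=\Big(\sum_{j=1}^{p_-}k_j\psi_j^-,\
\sum_{j=1}^{p_+}k_{j+p_-}\psi_j^+\Big).
\]
The resolvent and the reduced resolvent of $\bH$ are
\[
\cR(\la):=(\bH-\la)^{-1},\qquad
\cR^\perp(\la):=\cR(\la)+\frac{\Psi\Psi^*}{\la-\la_*},
\]
the latter being extended to $\la_*$ by continuity. In $X$ we consider the
operators $\cT_2:=\cV\cR$ and $\cT_3:=\cV\cR^\perp$, and we put
\begin{equation}\label{A}
\rA(\la,l):=\Psi^*\big(\rI+\cT_3(\la)\big)^{-1}\cV\Psi.
\end{equation}
These are exactly the objects $\cT_2$, $\cT_3$, $\rA$ of \cite{B1}: the
vectors $\boldsymbol{\phi}_j$ used there are the columns of $\cV\Psi$, and
the functionals $\cT_1^{(i)}$ are the rows of $\Psi^*$. We usually omit
the argument $l$. The unit matrix is denoted by $\rE$, and
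\[
s:=\sqrt{\nu_1-\la_*},\qquad \ep:=\ee^{-2ls},\qquad \eta:=l^2\ep^2.
\]
The main result is the following.

\begin{theorem}\label{th4}
Let $\la_1,\ldots,\la_p$ be the eigenvalues from Theorem~\ref{th3},
listed by increasing distance from $\la_*$. They solve the equation
\begin{equation}\label{det}
\det\big((\la-\la_*)\rE-\rA(\la,l)\big)=0.
\end{equation}
The zeros $\tau_1,\ldots,\tau_p$ of $\det(\tau\rE-\rA(\la_*,l))$, taken
with multiplicity, are $\cO(\ep)$ and can be numbered so that
\begin{equation}\label{main}
\la_i=\la_*+\tau_i\big(1+\cO(\eta)\big).
\end{equation}
There are orthogonal eigenfunctions $\psi_i$ associated with $\la_i$, and
unit vectors $k_i\in\mathbb{C}^p$, such that
\begin{gather}
\big((\la_i-\la_*)\rE-\rA(\la_i,l)\big)k_i=0,\qquad
(k_i,k_j)=\cO(l\ep)\quad(i\ne j),\label{vec}\\
\psi_i=\sum_{j=1}^{p_-}k_{i,j}\psi_j^-(x_1+l,x')
+\sum_{j=1}^{p_+}k_{i,j+p_-}\psi_j^+(x_1-l,x')+\cO(\ep),\label{fun}
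\end{gather}
where the last remainder is measured in $W_2^2(\Pi)$.
\end{theorem}

\begin{remark}\label{rm}
In \cite{B1} the remainder in (\ref{main}) is $\cO(\eta^{1/p})$. The
statement there lists the $\tau_i$ by increasing modulus, whereas the
proof argues that a suitable numbering exists. The second reading is the
correct one. If the $\tau_i$ are listed by modulus, we show that
$\la_i-\la_*=\pm\tau_i(1+\cO(\eta))$, and that the sign is plus unless two
shifts are opposite up to a factor $1+\cO(\eta)$. Example~2 in
Section~\ref{secex} shows that the minus sign does occur.
\end{remark}

The remaining statements of \cite{B1} follow from Theorem~\ref{th4}.

\begin{theorem}\label{th5}
Let $\rA(\la_*,l)=\rA_0+\rA_1$. Suppose that $\rA_0$ has a basis of unit
eigenvectors whose determinant stays away from zero. Then the eigenvalues
$\tau_i^{(0)}$ of $\rA_0$ can be numbered so that
\[
\la_i=\la_*+\tau_i^{(0)}\big(1+\cO(\eta)\big)+\cO(\|\rA_1\|).
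\]
\end{theorem}

Put $h_\pm:=\ee^{\pm sx_1}\phi_1$ and
$\ep_2:=\ee^{-2l\sqrt{\nu_2-\la_*}}$. For $\pm x_1<-a_\pm$ the first
transverse mode of $\psi_j^\pm$ has the form $\beta_j^\pm h_\pm$. After a
unitary change of the bases, $\beta_j^\pm=0$ for $j\geqslant2$, and we
write $\beta_\pm:=\beta_1^\pm$. If $p_+=0$, let $\widetilde\beta h_+$ be
the first mode of $(\cH_+-\la_*)^{-1}\cL_+h_-$ for $x_1<-a_+$.

\begin{theorem}\label{th6}
If $p_\pm\geqslant1$, the shifts $\la_i-\la_*$ are
$\pm2s|\beta_-\beta_+|\ep$ and $p-2$ zeros, up to $\cO(\ep_2+l\ep^2)$.
If $p_+=0$, one shift equals
\[
2s|\beta_-|^2\widetilde\beta\,\ep^2+\cO(\ep\ep_2+l^2\ep^4),
\]
and the others are $\cO(\ep\ep_2)$.
\end{theorem}

The case $p_-=0$ follows by reflection. Theorem~\ref{th6} corresponds to
\cite[Theorems 1.6--1.8]{B1}, with two corrections. The term $\ep_2$ is
absent from the first remainder there, and Example~1 shows that it is
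needed. The sign of the leading term for $p_+=0$ is the one found in the
proof in \cite{B1}, which is opposite to the one in its statement.

\section{Proof of Theorem~\ref{th1}}

Let $\cH$ be one of the three operators. Let $Q$ be $\Omega_\pm$ for
$\cH_\pm$, and the union of the two shifted domains for $\cH_l$. By
(\ref{form}) and the definition of $\nu_1$,
\[
(\cH u,u)\geqslant\nu_1\|u\|_{L_2(\Pi\setminus Q)}^2
+(1-c_0)\|\nabla u\|_{L_2(Q)}^2-c_1\|u\|_{L_2(Q)}^2.
\]
In particular, $\cH\geqslant-c_1$. The Neumann Laplacian in $Q$ has
finitely many eigenvalues below $(\nu_1+c_1)/(1-c_0)$. If $u$ is
orthogonal to the associated eigenfunctions, then
$(\cH u,u)\geqslant\nu_1\|u\|^2$. Hence the spectral subspace of $\cH$ for
$(-\infty,\nu_1)$ has finite dimension.

For $\la\geqslant\nu_1$ and $0\ne\chi\in C_0^\infty(1,2)$, the functions
$m^{-1/2}\chi(x_1/m)\ee^{\mathrm{i}\sqrt{\la-\nu_1}\,x_1}\phi_1$ form a
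Weyl sequence for $\cH_0$ at $\la$. They vanish on $Q$ for large $m$, so
they form one for $\cH$ as well. \qed

\section{Estimates for the limiting operators}

Let $a:=\max\{a_-,a_+\}$, $\Pi_t:=(t-a,t+a)\times\omega$ and
$\cR_0(\la):=(\cH_0-\la)^{-1}$. Put $s_j(\la):=\sqrt{\nu_j-\la}$, with
positive real part.

\begin{lemma}\label{decay}
Let $\la$ range in a compact subset of the half-plane $\RE\la<\nu_1$. If
$u\in\cD$ and $(\Delta+\la)u=0$ for $|x_1|>a$, then
\[
\|u\|_{W_2^2(\Pi_t)}\leqslant C\ee^{-|t|\RE s_1(\la)}\|u\|_{W_2^2(\Pi)},
\qquad t\in\mathbb{R}.
\]
\end{lemma}

\begin{proof}
Write $g:=(\cH_0-\la)u=\sum_jg_j(x_1)\phi_j(x')$. Separation of variables
gives
\begin{equation}\label{green}
u(x)=\sum_{j=1}^\infty\frac{\phi_j(x')}{2s_j(\la)}
\int_{-a}^a\ee^{-s_j(\la)|x_1-y|}g_j(y)\,dy.
\end{equation}
Since $\RE s_j\geqslant\RE s_1$, the Cauchy--Schwarz inequality and
Parseval's identity yield
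$\|u(x_1,\cdot)\|_{L_2(\omega)}\leqslant C\ee^{-|x_1|\RE s_1}\|g\|$. It
remains to insert $\Delta u=-\la u-g$ into the local elliptic estimate
\cite[Theorem 9.13]{GT}
\[
\|u\|_{W_2^2(\Pi_t)}\leqslant
C\big(\|\Delta u\|_{L_2(\Pi_t')}+\|u\|_{L_2(\Pi_t')}\big),\qquad
\Pi_t':=(t-a-1,t+a+1)\times\omega.
\]
The term $g$ contributes only for bounded $t$.
\end{proof}

The operators $\cH_\pm$ are closed, and they are bounded from $\cD$ to
$L_2(\Pi)$. So their graph norms are equivalent to the norm of
$W_2^2(\Pi)$. By the spectral theorem, $\cR$ is then holomorphic off the
spectrum of $\bH$, and $\cR^\perp$ is holomorphic for
$|\la-\la_*|\leqslant\delta$, as operators from $L_2(\Pi)^2$ to $\cD^2$.

Lemma~\ref{decay} applies to the components of $\cR(\la)f$, $f\in X$, and
to the functions $\psi_j^\pm$. With $t=\pm2l$ it gives
\begin{equation}\label{T2}
\|\cT_2(\la)\|\leqslant
C\ee^{-2l\RE s_1(\la)}\|\cR(\la)\|_{L_2\to W_2^2},\qquad
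\|\cV\Psi\|\leqslant C\ep.
\end{equation}
It also gives
$|(\psi_i^+,\cS(2l)\psi_j^-)|\leqslant
C\int_{\mathbb{R}}\ee^{-s|t|-s|t+2l|}\,dt\leqslant Cl\ep$. Therefore
\begin{equation}\label{gram}
(\cJ\Psi k,\cJ\Psi k')=(k,k')+\cO(l\ep)\|k\|\,\|k'\|.
\end{equation}

\begin{lemma}\label{matrix}
For large $l$ the matrix $\rA$ is holomorphic in the disc
$|\la-\la_*|\leqslant\delta$, and
\begin{align}
&\|\cT_3(\la)\|\leqslant\tfrac12,\qquad\|\rA(\la)\|\leqslant C\ep,
&&|\la-\la_*|\leqslant\delta,\label{e1}\\
&\|\cT_3(\la)\|\leqslant Cl\ep,\qquad
\|\rA(\la)-\Psi^*\cV\Psi\|\leqslant Cl\ep^2,
&&|\la-\la_*|\leqslant2/l,\label{e2}\\
&\|\partial_\la\rA(\la)\|\leqslant C\eta,
&&|\la-\la_*|\leqslant1/l.\label{e3}
\end{align}
\end{lemma}

\begin{proof}
On a circle $|\la-\la_*|=r\leqslant\delta$ we have
$\|\cR(\la)\|_{L_2\to W_2^2}\leqslant C/r$. Apply (\ref{T2}) to the two
terms of $\cT_3=\cT_2+\cV\Psi\Psi^*/(\la-\la_*)$. Since $\cT_3$ is
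holomorphic, the maximum principle gives
\[
\max_{|\la-\la_*|\leqslant r}\|\cT_3(\la)\|\leqslant
\frac Cr\max_{|\la-\la_*|\leqslant r}\ee^{-2l\RE s_1(\la)}.
\]
For $r=\delta$ the right-hand side tends to zero. For $r=2/l$ it is
$\cO(l\ep)$, because then $s_1(\la)=s+\cO(1/l)$. The bounds for $\rA$ in
(\ref{e1}), (\ref{e2}) now follow from (\ref{A}) and
$\|\cV\Psi\|\leqslant C\ep$. Cauchy's inequality for
$\rA-\Psi^*\cV\Psi$ on discs of radius $1/l$ gives (\ref{e3}).
\end{proof}

\section{Reduction of the eigenvalue equation}

The definitions of $\bH$, $\cV$ and $\cJ$ give, for $u\in\cD^2$,
\begin{equation}\label{comp}
\big((\bH+\cV)u\big)_\pm=\cH_0u_\pm+\cL_\pm\cS(\pm l)\cJ u,\qquad
\cJ(\bH+\cV)u=\cH_l\cJ u.
\end{equation}
Let $\cH_l\psi=\la\psi$ with $\la<\nu_1$ and $\psi\ne0$. We introduce the
Faddeev components
\[
u_\pm:=-\cR_0(\la)\cL_\pm\cS(\pm l)\psi.
\]
The shifts commute with $\cR_0$, so
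$\cJ u=-\cR_0(\la)(\cH_l-\cH_0)\psi=\psi$. The first identity in
(\ref{comp}) now shows that $(\bH+\cV-\la)u=0$. Thus
\begin{equation}\label{fad}
\psi=\cJ u,\qquad f:=(\bH-\la)u=-\cV u\in X.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th2}]
Remove an open neighbourhood of $\sigma_*\cup\{\nu_1\}$ from
$[-c_1,\nu_1]$. On the remaining compact set $\|\cT_2(\la)\|<1$ for large
$l$, by (\ref{T2}). For an eigenvalue $\la$ in this set, (\ref{fad}) would
give $u=\cR(\la)f$ and $f=-\cT_2(\la)f$. Then $f=0$ and $\psi=0$, a
contradiction.
\end{proof}

\begin{lemma}\label{reduce}
If $l$ is large and $\psi$ is an eigenfunction of $\cH_l$ with eigenvalue
$\la\in[\la_*-\delta,\la_*+\delta]$, then there is a nonzero
$k\in\mathbb{C}^p$ such that
\begin{equation}\label{red}
(\la-\la_*)k=\rA(\la)k,\qquad
\|\psi-\cJ\Psi k\|_{W_2^2(\Pi)}\leqslant C\ep\|k\|.
\end{equation}
In particular, $|\la-\la_*|\leqslant C\ep$.
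\end{lemma}

\begin{proof}
Take $u$, $f$ from (\ref{fad}) and put $k:=\Psi^*u$. The equation
$(\bH-\la)u=f$ implies, also when $\la=\la_*$, that
\[
u=\Psi k+\cR^\perp(\la)f,\qquad \Psi^*f=(\la_*-\la)k.
\]
Applying $-\cV$ to the first relation we get $f=-\cV\Psi k-\cT_3f$, that
is,
\[
f=-(\rI+\cT_3)^{-1}\cV\Psi k.
\]
The second relation then becomes $(\la-\la_*)k=\rA(\la)k$. Moreover,
$\|f\|\leqslant C\ep\|k\|$ and $\psi-\cJ\Psi k=\cJ\cR^\perp(\la)f$. This
proves the estimate in (\ref{red}), which also shows that $k\ne0$. The
last claim follows from (\ref{e1}).
\end{proof}

\section{Proof of Theorem~\ref{th3}}

By Theorem~\ref{th1}, the spectral subspace of $\cH_l$ for
$[\la_*-\delta,\la_*+\delta]$ has an orthogonal basis of eigenfunctions
$\psi_1,\ldots,\psi_m$. By Lemma~\ref{reduce} their eigenvalues are
$\la_*+\cO(\ep)$. We scale them so that the associated vectors $k_i$ have
unit length. Then (\ref{gram}) and (\ref{red}) give
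\begin{equation}\label{orth}
0=(\psi_i,\psi_j)=(k_i,k_j)+\cO(l\ep),\qquad i\ne j.
\end{equation}
If $m>p$, the Gram matrix of $k_1,\ldots,k_{p+1}\in\mathbb{C}^p$ would be
close to the unit matrix. This is impossible, so $m\leqslant p$.

If $m<p$, there is a unit vector $k$ for which $v:=\cJ\Psi k$ is
orthogonal to all the $\psi_i$. The spectral theorem, (\ref{comp}) and
(\ref{T2}) give
\[
\delta\|v\|\leqslant\|(\cH_l-\la_*)v\|=\|\cJ\cV\Psi k\|\leqslant C\ep.
\]
But $\|v\|^2=1+\cO(l\ep)$ by (\ref{gram}). Hence $m=p$ for large $l$. \qed

\section{Asymptotics of the eigenvalues and eigenfunctions}

We use Gershgorin's theorem in the following form.

\begin{lemma}\label{gersh}
Let $\mathrm{M}=\diag(\mu_1,\ldots,\mu_p)$, and let a matrix $\mathrm{B}$
satisfy $\sum_j|B_{ji}|\leqslant\rho_i$ for each $i$. Consider the union of
the discs $|z-\mu_i|\leqslant\rho_i$. A connected component formed by $m$
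of the discs contains exactly $m$ eigenvalues of $\mathrm{M}+\mathrm{B}$,
counting algebraic multiplicity.
\end{lemma}

\begin{proof}
Let $z$ be an eigenvalue of $\mathrm{M}+t\mathrm{B}$,
$0\leqslant t\leqslant1$. If the largest coordinate of a left eigenvector
has index $i$, then $|z-\mu_i|\leqslant\rho_i$. The eigenvalues depend
continuously on $t$, so their number in each component is the same as for
$t=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th4}]
Take $\psi_i$ and $k_i$ from the previous section. The relations
(\ref{det}), (\ref{vec}), (\ref{fun}) are contained in (\ref{red}) and
(\ref{orth}). Also $|\tau_i|\leqslant\|\rA(\la_*)\|\leqslant C\ep$. It
remains to prove (\ref{main}).

Put $\mu_i:=\la_i-\la_*$. Since $|\mu_i|\leqslant C\ep<1/l$, the estimate
(\ref{e3}) gives
\[
\|\rA(\la_*)k_i-\mu_ik_i\|=\|(\rA(\la_*)-\rA(\la_i))k_i\|
\leqslant C\eta|\mu_i|.
\]
Let $\mathrm{K}$ be the matrix with columns $k_i$. By (\ref{orth}),
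$\mathrm{K}^*\mathrm{K}=\rE+\cO(l\ep)$, so $\mathrm{K}^{-1}$ is bounded.
Therefore
\[
\mathrm{K}^{-1}\rA(\la_*)\mathrm{K}=\diag(\mu_1,\ldots,\mu_p)+\mathrm{B},
\qquad \sum_j|B_{ji}|\leqslant\rho_i:=C\eta|\mu_i|.
\]
By Lemma~\ref{gersh} we can number the $\tau_i$ so that $\tau_i$ and
$\mu_i$ lie in the same component.

For large $l$ we have $\rho_i\leqslant|\mu_i|/2$. So if the $i$-th and
$j$-th discs meet, then $|\mu_j|\leqslant3|\mu_i|$. Hence the component
containing $\mu_i$ consists of at most $p$ discs of radius at most
$3^p\rho_i$, and
\[
|\tau_i-\mu_i|\leqslant2p\,3^p\rho_i=\cO(\eta)|\mu_i|.
\]
This is (\ref{main}), including the case $\mu_i=0$.
\end{proof}

The claim in Remark~\ref{rm} follows at once. If two lists of nonnegative
numbers agree termwise up to factors $1+\cO(\eta)$, so do their increasing
rearrangements. Thus $|\tau_i|=|\mu_i|(1+\cO(\eta))$ when both lists are
sorted by modulus. Also $\tau_i=\mu_j(1+\cO(\eta))$ for some $j$. The
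shifts are real, so $\mu_j=\pm\mu_i(1+\cO(\eta))$.

\section{Leading terms}\label{seclead}

\begin{proof}[Proof of Theorem~\ref{th5}]
The matrix of unit eigenvectors of $\rA_0$ and its inverse are bounded. In
this basis $\rA(\la_*)=\diag(\tau_i^{(0)})+\cO(\|\rA_1\|)$.
Lemma~\ref{gersh} with equal radii gives
$\tau_i=\tau_i^{(0)}+\cO(\|\rA_1\|)$ for a suitable numbering. We insert
this into (\ref{main}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th6}]
Separate the first term in (\ref{green}) and estimate the rest as in
Lemma~\ref{decay}. For $g\in L_2(\Pi_0)$ this gives
\begin{equation}\label{tail}
\cS(\pm2l)\cR_0(\la_*)g=\frac{\ep}{2s}(g,h_\pm)h_\mp+\cO(\ep_2\|g\|)
\quad\text{in }W_2^2(\Pi_0).
\end{equation}
Since $\psi_j^\pm=-\cR_0(\la_*)\cL_\pm\psi_j^\pm$ and $\cL_\pm$ are
symmetric, it follows that
\begin{equation}\label{beta}
\cS(\pm2l)\psi_j^\mp=\ep\beta_j^\mp h_\mp+\cO(\ep_2),\qquad
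(\cL_\pm h_\mp,\psi_j^\pm)=-2s\overline{\beta_j^\pm}.
\end{equation}

Let $p_\pm\geqslant1$. By (\ref{e2}) and (\ref{beta}),
$\rA(\la_*)=\rA_0+\cO(\ep_2+l\ep^2)$. Here $\rA_0$ is Hermitian, its entry
$(1,p_-+1)$ is $-2s\ep\overline{\beta_-}\beta_+$, and all other entries
vanish except the transposed one. Theorem~\ref{th5} gives the result.

Let $p_+=0$. Write $\cT_3(\la_*)f=(\cT^-f_+,\cT^+f_-)$, so that
$\cT^-=\cL_-\cS(-2l)(\cH_+-\la_*)^{-1}$. Then (\ref{A}) becomes
\begin{equation}\label{one}
A_{ij}(\la_*)=-(\cT^-g_j,\psi_i^-),\qquad
g_j:=(\rI-\cT^+\cT^-)^{-1}\cL_+\cS(2l)\psi_j^-.
\end{equation}
By (\ref{e2}) and (\ref{beta}),
$g_1=\ep\beta_-\cL_+h_-+\cO(\ep_2+l^2\ep^3)$, and $g_j=\cO(\ep_2)$ for
$j\geqslant2$. For $g\in L_2(\Omega_+)$ we have
$(\cH_+-\la_*)^{-1}g=\cR_0(\la_*)\big(g-\cL_+(\cH_+-\la_*)^{-1}g\big)$.
So (\ref{tail}) gives
\[
\cT^-g=\ep\,b(g)\cL_-h_++\cO(\ep_2\|g\|),
\]
where $b$ is a bounded linear functional with
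$b(\cL_+h_-)=\widetilde\beta$. Hence
$A_{11}=2s|\beta_-|^2\widetilde\beta\ep^2+\cO(\ep\ep_2+l^2\ep^4)$, and all
other entries are $\cO(\ep\ep_2)$. We apply Theorem~\ref{th5} with
$\rA_0=\diag(A_{11},0,\ldots,0)$.
\end{proof}

\section{Examples}\label{secex}

The examples are not used in the proofs above. In both of them $\cL_\pm$
are bounded and self-adjoint in $L_2(\Pi)$, so all our hypotheses hold.
All functions are real, and $s_j:=s_j(\la_*)$.

\medskip
\textbf{1. The term $\ep_2$ is needed.} Let $\cL_\pm$ multiply the second
transverse mode by a potential $V\in C_0^\infty(\mathbb{R})$ and
annihilate the other modes. Choose $V$ so that $-d^2/dx_1^2+V$ has an
eigenvalue $-\kappa^2$ with $3\kappa^2>4(\nu_2-\nu_1)$. For
$\la_*:=\nu_2-\kappa^2$ we have $p_\pm=1$, $\beta_\pm=0$ and $s_2<2s$. The
computation (\ref{beta}), made in the second mode, shows that the
off-diagonal entries of $\Psi^*\cV\Psi$ equal $c\ep_2$ with $c\ne0$. The
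shifts are therefore $\pm c\ep_2+\cO(l\ep^2)$, and $l\ep^2=o(\ep_2)$.

\medskip
\textbf{2. Sorting by modulus can reverse a sign.} Let $\omega$ be a disc,
so that $s_2=s_3$. Fix $\la_*<\nu_1$ and put $h_j:=\ee^{-s_jx_1}\phi_j$.
For a large $a_\pm=a$ choose normalized $\psi_1^-,\psi_2^-\in\cD$ that
vanish for $x_1<-a$ and equal $h_1+h_2$ and $h_3$, respectively, for
$x_1>a$. Let the first contain only the modes $1$ and $2$, and the second
only the mode $3$. Set
\[
q_j:=(\cH_0-\la_*)\psi_j^-,\qquad d_j:=(q_j,\psi_j^-)>0,\qquad
\cL_-:=-\sum_{j=1}^2d_j^{-1}(\cdot,q_j)q_j.
\]
Then $\ker(\cH_--\la_*)$ is spanned by $\psi_1^-$ and $\psi_2^-$.

Let $\cL_+$ multiply the modes $j=1,2,3$ by potentials
$V_j\in C_0^\infty(-a,a)$ and annihilate the others. We shall arrange that
$p_+=0$. Put $w_j:=-(\cH_+-\la_*)^{-1}\cL_+h_j$ and
$\gamma_j:=(\cL_+h_j,h_j+w_j)$. Take $\zeta\in C_0^\infty(-a,a)$ such that
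$\ee^{-sx_1}+\zeta>0$ and
\[
\alpha:=(\zeta\phi_1,h_1)<0<2\alpha+\|\zeta\phi_1\|^2.
\]
To find it, start from a small $\zeta\ne0$ with $\alpha=0$ and subtract a
much smaller positive bump. Let
$V_1:=(\zeta''-s^2\zeta)/(\ee^{-sx_1}+\zeta)$. In the first mode, the
solution at energy $\la_*$ that decays at $+\infty$ is
$\ee^{-sx_1}+\zeta$, which grows at $-\infty$. So this mode has no
eigenfunction, $w_1=\zeta\phi_1$, and
$\gamma_1=-(h_1,(\cH_0-\la_*)w_1)=0$. For $V_2$ and $V_3$ take small
multiples of a positive bump, of opposite signs. By continuity they can be
chosen so that $\gamma_2=-\gamma_3\ne0$.

The modes $\{1,2\}$ and the mode $3$ form two invariant blocks, so $\rA$
is diagonal. In either block we drop the indices of $\psi_j^-$, $q_j$,
$d_j$ and put
\[
\cS:=\cS(2l),\quad w:=-(\cH_+-\la_*)^{-1}\cL_+\cS\psi,\quad
y:=\cS\psi+w,\quad \theta:=(\cL_+\cS\psi,y).
\]
Then $(\cH_+-\la_*)y=\cS q$ and $\cL_+y=-(\cH_0-\la_*)w$. Hence
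$\theta=-(\cS q,w)$ and, for $v\in\cD$,
\[
\cT^-\cL_+\cS v=-d^{-1}(\cL_+\cS v,y)\,q
=d^{-1}\big(\cS(\cH_0-\la_*)v,w\big)\,q.
\]
The reduced resolvent of $\cH_-$ at $\la_*$ maps $q$ to
$d(c\psi-\cR_0(\la_*)\psi)$, where $c:=(\cR_0(\la_*)\psi,\psi)$; this is
checked by applying $\cH_--\la_*$. So $\cT^-\cL_+\cS\psi=-\theta q/d$ and
$\cT^-\cT^+q=-(c\theta+(\cS\psi,w))q$. By (\ref{one}), the diagonal entry
of $\rA(\la_*)$ is
\[
\tau=\frac{\theta}{1+(\cS\psi,w)+c\theta}.
\]
Next, $\cH_l$ is unitarily equivalent to $\cH_++\cS\cL_-\cS^{-1}$, and
$(\cH_++\cS\cL_-\cS^{-1}-\la_*)y=\theta\cS q/d$. Thus each block contains
one of the two eigenvalues, say $\la_*+\mu$. The projection of $y$ on its
eigenspace is $y+\cO(\theta)$. Pairing the last equation with this
projection gives
\[
\mu=\frac{\theta(1+\cO(\theta))}{\|y\|^2}
=\frac{\theta(1+\cO(\theta))}{1+2(\cS\psi,w)+\|w\|^2}.
\]

In the first block $w=\ep w_1+\ep_2w_2$ and $\theta=\gamma_2\ep_2^2$.
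Since $l\ep_2^2=o(\ep^2)$, we obtain
\[
\tau=\gamma_2\ep_2^2\big(1-\alpha\ep^2+o(\ep^2)\big),\qquad
\mu=\gamma_2\ep_2^2\big(1-(2\alpha+\|w_1\|^2)\ep^2+o(\ep^2)\big).
\]
In the second block $w=\ep_2w_3$, and both $\tau$ and $\mu$ equal
$-\gamma_2\ep_2^2(1+o(\ep^2))$. So the first block has the larger $|\tau|$
and the smaller $|\mu|$. If both lists are sorted by modulus, then
$(\la_i-\la_*)/\tau_i\to-1$ for $i=1,2$.

\end{document}
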